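\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title{Gonality and low degree points of the modular quotients $X_0^*(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X_0^*(N)$ be the quotient of $X_0(N)$ by all Atkin--Lehner involutions. We correct Orli\'c's classification of the tetragonal curves $X_0^*(N)$: the curve $X_0^*(344)$, which appears in it, has $\C$-gonality $5$. For $N\equiv4\pmod 8$ we then extend the classification in two ways. We determine all curves $X_0^*(N)$ with infinitely many points of degree at most $4$, and, apart from $18$ levels, all those of $\C$-gonality $5$.
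\end{abstract}
\maketitle

\section{Introduction}

For a curve $X$ over a field $k$, let $\gon_kX$ be the smallest degree of a non-constant function in $k(X)$. A function of degree $d$ over $\Q$ produces infinitely many points of degree $d$. Such points can also come from elliptic curves, so proving that they are finite in number is stronger than proving $\gon_\Q X>d$.

Let $B(N)$ be the group of Atkin--Lehner involutions of $X_0(N)$, and put $X_0^*(N)=X_0(N)/B(N)$. The hyperelliptic curves $X_0^*(N)$ were classified by Hasegawa \cite{Ha}, the trigonal ones by Hasegawa and Shimura \cite{HS}, and the bielliptic ones by Bars and Gonz\'alez \cite{BG1,BG2}. The curves $X_0(N)$ with infinitely many quartic points were found by Derickx and Orli\'c \cite{DO}. Recently Orli\'c \cite[Theorem 1.2]{Or} listed $142$ levels with $\gon_\Q X_0^*(N)=4$, and $17$ further levels that are tetragonal only over $\C$.

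Our first result is that one entry of that list must be removed.

\begin{thm}\label{thm1}
The curve $X_0^*(344)$ has $\C$-gonality $5$. The curve $X_0^*(N)$ has $\Q$-gonality $4$ exactly for the following $141$ levels, sorted by the genus $g$.
\begin{center}\upshape
\begin{tabular}{|p{13.3cm}|c|}
\hline
$N$&$g$\\ \hline
160, 173, 199, 200, 224, 225, 228, 247, 251, 259, 261, 264, 267, 273, 275, 280, 300, 306, 308, 311, 321, 322, 334, 335, 341, 342, 350, 354, 355, 366, 370, 374, 385, 399, 426, 483, 546, 570&4\\ \hline
157, 192, 208, 212, 216, 218, 226, 235, 237, 250, 263, 278, 316, 339, 364, 371, 376, 377, 382, 391, 393, 396, 402, 406, 407, 410, 413, 414, 418, 435, 438, 440, 442, 444, 465, 494, 495, 551, 572, 574, 595, 630, 645, 663, 714, 770, 798, 910&5\\ \hline
163, 197, 211, 223, 244, 265, 269, 272, 274, 297, 301, 332, 336, 340, 359, 369, 375, 447, 470, 564, 598, 620, 627, 670, 780&6\\ \hline
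193, 232, 241, 257, 268, 281, 288, 296, 320, 326, 360, 368, 372, 423, 456, 460, 504, 558, 658, 660&7\\ \hline
292, 304, 412, 520, 532, 585, 990&8\\ \hline
328, 528, 560&9\\ \hline
\end{tabular}
\end{center}
\end{thm}

In \cite[Proposition 6.10]{Or}, the level $344$ is included because the quotient of $X_0^*(344)$ by the involution $V_2$ is stated to have genus $2$. That quotient has genus $3$. The arguments of \cite{Or} for $N=620,852,1032,1848$ also do not apply as written. For these four levels the conclusions are true, and we prove them. For all other levels Theorem \ref{thm1} is Orli\'c's result, and we have not repeated his computations.

Our other two results concern the levels $N\equiv 4\pmod 8$.

\begin{thm}\label{thm2}
Let $N\equiv4\pmod8$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X_0^*(N)$ has infinitely many points of degree at most $4$ over $\Q$.
\item $X_0^*(N/4)$ has infinitely many rational points, or $X_0^*(N/2)$ has infinitely many points of degree at most $2$.
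\item $\gon_\Q X_0^*(N)\leq4$, or
\[N\in\{356,404,468,492,516,524,580,612,636,684,740,860,924,1020,1116\}.\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm3}
Let $N\equiv4\pmod8$, and suppose that $N$ is not one of
\begin{gather*}
428,\ 484,\ 508,\ 516,\ 588,\ 612,\ 644,\ 668,\ 684,\\
700,\ 708,\ 732,\ 748,\ 812,\ 828,\ 852,\ 860,\ 1140.
\end{gather*}
Then $\gon_\C X_0^*(N)=5$ if and only if $N\in\{324,356,468,492,540,580,636,924,1020\}$. Moreover, $\gon_\Q X_0^*(N)=\gon_\C X_0^*(N)=6$ for
\[N\in\{388,404,500,524,604,764,820,836,868,884,1116,1148,1196,1260,1428\}.\]
\end{thm}

One would like Theorems \ref{thm2} and \ref{thm3} for every $N$, and we do not achieve this. We also leave open the $18$ excluded levels, and whether $\gon_\Q X_0^*(344)$ is $5$ or $6$.

The sections correspond to the methods used.
\begin{itemize}
\item Section \ref{prelim} describes how a morphism to $\PP^1$ specializes at a prime of bad reduction.
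\item Section \ref{reduction} deduces lower bounds on the $\C$-gonality. It includes the level $344$.
\item Section \ref{sec620} constructs a function of degree $4$ on $X_0^*(620)$.
\item Section \ref{elliptic} treats morphisms of degree at most $4$ to elliptic curves of positive rank.
\item Section \ref{proofs} assembles the proofs of the three theorems.
\end{itemize}
Labels and ranks of elliptic curves are those of Cremona's tables \cite{Cr}. The new calculations can all be checked by hand.

\section{Preliminaries}\label{prelim}

We write $\psi(N)=N\prod_{p\mid N}(1+1/p)$, and $\omega(N)$ for the number of primes dividing $N$. Recall that a curve of genus $g$ has $\C$-gonality at most $\lfloor (g+3)/2\rfloor$.

Let $p\nmid M$ be a prime and let $S$ be the set of supersingular points of $X_0^*(M)$ modulo $p$. These points are defined over $\F_{p^2}$. Their Frobenius conjugates are denoted by $x^{(p)}$. Ogg's count \cite{Ogg} gives
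\begin{equation}\label{mass}
\#S\geq\frac{(p-1)\psi(M)}{12\cdot 2^{\omega(M)}}.
\end{equation}

By Deligne and Rapoport \cite{DR}, $X_0(pM)$ has a semistable model whose geometric special fibre consists of two copies of $X_0(M)$. Each supersingular point $x$ of the first copy is glued to $x^{(p)}$ on the second, and $w_p$ interchanges the copies. The quotient of a semistable model by a finite group is semistable \cite[Proposition 10.3.48]{Liu}. The group $B(M)$ acts faithfully on each copy, as its action on the cusps shows. We therefore have semistable models with the following special fibres.
\begin{itemize}
\item For $X_0(pM)/B(M)$: two copies of $X_0^*(M)$, with $x\in S$ on the first glued to $x^{(p)}$ on the second.
\item For $X_0^*(pM)$: one copy of $X_0^*(M)$, with $x$ glued to $x^{(p)}$ whenever $x\in S$ and $x\neq x^{(p)}$.
\end{itemize}

The next lemma is a form of the standard degeneration of covers, in the spirit of Harris and Mumford \cite{HM}.

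\begin{lem}\label{special}
Let $X/\Q$ be a curve of $\C$-gonality $d$ with a semistable model at $p$.
\begin{enumerate}[(i)]
\item Suppose that the geometric special fibre is a smooth curve $D$ with disjoint pairs of points $x_i,y_i$ identified. Then there is a non-constant $f\colon D\to\PP^1$ with
\[\deg f+\#\{i:f(x_i)\neq f(y_i)\}\leq d.\]
\item Suppose that it consists of smooth curves $D_1,D_2$, with $x_i\in D_1$ glued to $y_i\in D_2$ for $1\leq i\leq n$, and that $n>d$. Then there are non-constant $f_j\colon D_j\to\PP^1$ with
\[\deg f_1+\deg f_2+\#\{i:f_1(x_i)\neq f_2(y_i)\}\leq d.\]
\end{enumerate}
\end{lem}

\begin{proof}
There is a morphism $X\to\PP^1$ of degree $d$ over a finite extension of $\Q_p$. After a further extension, it extends to a finite morphism $F\colon\mathcal X\to\mathcal P$ of semistable models, where $\mathcal X$ dominates the given model \cite{Liu2}. The special fibre of $\mathcal P$ is a tree of lines. Let $T_i\subset\mathcal X$ be the preimage of the $i$-th node. The sets $T_i$ are connected and pairwise disjoint.

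In case (ii), suppose that $D_1$ and $D_2$ map to different lines. A node separating these lines then has a preimage in every $T_i$, which contradicts $n>d$. So in both cases the original components map onto a single line $\Lambda$. Let $f$, respectively $f_1$ and $f_2$, be the restrictions of $F$.

Suppose that $x_i$ and $y_i$ have different images. Then $F(T_i)$ is a connected subset of the tree containing two points of $\Lambda$, so some component of $T_i$ maps onto $\Lambda$. The degrees of all components mapping onto $\Lambda$ add up to $d$, and the inequalities follow.
\end{proof}

For $N=4M$ with $M$ odd we use the notation
\[X=X_0^*(4M),\qquad Y=X_0^*(2M),\qquad C=X_0^*(M).\]
By \cite[Proposition 7]{Ha}, $X\cong X_0(2M)/B(M)$ over $\Q$, and we identify these curves. The involution $w=w_2$ of $X$ has quotient $Y$. It has a fixed point, because it is also induced by $w_{2M}$. The maps $\tau\mapsto\tau$ and $\tau\mapsto2\tau$ give morphisms $\pi_1$ and $\pi_2=\pi_1w$ from $X$ to $C$, both of degree $3$.

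Let $n$ be the number of supersingular points of $C$ modulo $2$. Let $\nu$ be the number of conjugate pairs among them that are not defined over $\F_2$. The special fibres above show that
\begin{equation}\label{genus}
g(X)=2g(C)+n-1,\qquad g(Y)=g(C)+\nu.
\end{equation}
Inserting the usual formulas for the genus and for the fixed points of Atkin--Lehner involutions \cite{Ogg} gives
\begin{equation}\label{nformula}
2^{\omega(M)}n=\frac{\psi(M)}{12}+\frac{e_2}4+\frac{2e_3}3+\sum_{1<Q\| M}h_Q\prod_{\ell\mid M/Q}\left(1+\left(\frac{-Q}{\ell}\right)\right).
\end{equation}
Here $e_i$ is the number of elliptic points of order $i$ on $X_0(M)$. The number $h_Q$ is $h(-4Q)/2$ if $Q\equiv1\pmod4$, is $h(-Q)$ if $Q\equiv3\pmod8$, and is $0$ if $Q\equiv7\pmod8$.

\section{Reduction at bad primes}\label{reduction}

\subsection{$N=344$}

\begin{prop}\label{prop344}
The curve $X_0^*(344)$ has $\C$-gonality $5$.
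\end{prop}

\begin{proof}
We have $344=8\cdot43$, and we reduce modulo $43$.

\emph{The special fibre.} The Jacobi modulus $k=4\eta(2\tau)^4\eta(8\tau)^8/\eta(4\tau)^{12}$ is a coordinate on $X_0(8)$ over $\Z[1/2]$. By Landen's transformation, $w_8$ acts by $k\mapsto(1-k)/(1+k)$. Hence
\[t=\frac{1+2k-k^2}{1+k^2}\]
is a coordinate on $X_0^*(8)$. Put
\[z=(t^2-1)^2=\frac{16k^2(1-k^2)^2}{(1+k^2)^4}.\]
Since $k^2$ is the Legendre parameter, the supersingular values of $k$ are the roots of the Hasse polynomial $\sum_{i=0}^{21}\binom{21}{i}^2k^{2i}$. Reduce the classical identity
\[{}_2F_1(\tfrac12,\tfrac12;1;k^2)=(1+k^2)^{-1/2}\,{}_2F_1(\tfrac18,\tfrac38;1;z)\]
modulo $(43,k^{86})$. It shows that the Hasse polynomial equals $(1+k^2)^{21}P(z)$, where
\[P(z)=\sum_{i=0}^5\binom{16}{i}\binom5iz^i=25(z-17)(z-24)(z-28)(z^2+3z+36).\]
So the supersingular points of $X_0^*(8)$ are $t=\infty$ and the zeros of $P(z)$. In $\F_{43}[t]$ we have the factorizations into irreducible polynomials
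\begin{align*}
z-17&=(t-5)(t+5)(t^2+23),\\
z-24&=(t-12)(t+12)(t^2+13),\\
z-28&=(t^2-15t+4)(t^2+15t+4),\\
z^2+3z+36&=(t^2-9t-2)(t^2+9t-2)(t^2-11t+15)(t^2+11t+15).
\end{align*}
The special fibre of $X_0^*(344)$ is therefore the $t$-line with eight pairs $\{x,y\}$ identified. The sums $s=x+y$ and products $r=xy$ of these pairs are
\begin{equation}\label{nodes}
(s,r)=(0,23),\ (0,13),\ (\pm15,4),\ (\pm9,-2),\ (\pm11,15).
\end{equation}
In particular the genus is $8$, and the $\C$-gonality is at most $5$. (The involution $V_2$ is induced by $k\mapsto-1/k$, that is, $t\mapsto-t$. The quotient has three nodes, and so has genus $3$.)

\emph{The linear conditions.} Suppose that the gonality is at most $4$, and take $f$ as in Lemma \ref{special}(i). For each pair with $f(x)\neq f(y)$, multiply the numerator and the denominator of $f$ by $t-x$. We obtain linearly independent polynomials $F=\sum F_it^i$ and $G=\sum G_it^i$ over $\overline\F_{43}$, of degree at most $4$, with $F(x)G(y)=F(y)G(x)$ for all eight pairs.

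Put $p_{ij}=F_iG_j-F_jG_i$. Then
\[\frac{F(x)G(y)-F(y)G(x)}{y-x}=U+sV,\]
where
\begin{align*}
U&=p_{01}+p_{12}r+p_{23}r^2+p_{34}r^3+(p_{03}+p_{14}r)(s^2-r),\\
V&=p_{02}+p_{13}r+p_{24}r^2+p_{04}(s^2-2r).
\end{align*}
Both are even in $s$. Hence $U$ vanishes at all points of \eqref{nodes}, and $V$ vanishes at those with $s\neq0$.

At $r=4,-2,15$ the quantity $s^2-2r$ takes the values $2,-1,5$. The unique polynomial of degree at most $2$ with these values is $7r^2+8r-13$. So for some $\lambda$,
\[(p_{02},p_{13},p_{24},p_{04})=\lambda(-13,8,7,-1).\]

The two points with $s=0$ give $U=(r-23)(r-13)m(r)+s^2l(r)$, where $l=p_{03}+p_{14}r$ and $\deg m\leq1$. The other points give
\[m(4)=10\,l(4),\qquad m(-2)=-4\,l(-2),\qquad m(15)=21\,l(15).\]
The first two equations yield $m=(15p_{03}-10p_{14})-(12p_{03}+9p_{14})r$. The third then becomes $p_{03}=4p_{14}$. So for some $\mu$,
\[(p_{01},p_{12},p_{23},p_{34},p_{03},p_{14})=\mu(-14,-5,-4,-14,4,1).\]

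\emph{The Pl\"ucker relations.} The minors $p_{ij}$ satisfy
\begin{align*}
0&=p_{01}p_{24}-p_{02}p_{14}+p_{04}p_{12}=6\lambda\mu,\\
0&=p_{01}p_{23}-p_{02}p_{13}+p_{03}p_{12}=18\lambda^2+36\mu^2.
\end{align*}
Thus $\lambda=\mu=0$ and all $p_{ij}$ vanish. This contradicts the independence of $F$ and $G$.
\end{proof}

\subsection{$N=852,1032,1848$}

The level $852$ appears in \cite[Proposition 4.1]{Or} with the prime $3$, which divides it. The levels $1032$ and $1848$ appear in \cite[Proposition 6.14]{Or}, whose proof needs $8\nmid N$.

\begin{prop}\label{three}
For $N\in\{852,1032,1848\}$ we have $\gon_\C X_0^*(N)\geq5$.
\end{prop}

\begin{proof}
In each case $3\|N$. Let $d$ be the gonality, take $f$ from Lemma \ref{special}(i) with $p=3$, and let $b$ be the number of pairs on which $f$ takes two values. The maps $x\mapsto f(x)$ and $x\mapsto f(x^{(3)})$ have degrees $\deg f$ and $3\deg f$. They are therefore distinct, and agree in at most $4\deg f$ points. Hence
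\[\#S\leq4\deg f+2b\leq4d.\]
By \eqref{mass}, $\#S$ is at least $18$, $22$, $24$, respectively.
\end{proof}

\subsection{Levels $N\equiv4\pmod8$}

\begin{prop}\label{penta}
Let $X=X_0^*(4M)$, with $M$ odd, have genus at least $9$ and $\C$-gonality $5$. Then $n\leq7$. If $n=6$, then $\nu\geq1$. If $n=7$, then $\nu\geq2$ and $\#C(\F_4)\leq10$.
\end{prop}

\begin{proof}
We may assume that $n\geq6$. Since $X$ is not trigonal, $g(C)\geq1$. Lemma \ref{special}(ii) gives functions $f_1,f_2$ on $C_{\overline\F_2}$, each of degree at least $2$. They satisfy $f_2(y)=f_1(y^{(2)})$ for all but $b$ points $y\in S$, where
\[\deg f_1+\deg f_2+b\leq5.\]
By symmetry we may take $\deg f_1=2$. The map $y\mapsto f_1(y^{(2)})$ has degree $4$, so it differs from $f_2$. Thus $n\leq4+\deg f_2+b\leq7$.

Now \eqref{genus} gives $g(C)\geq2$, so $f_1$ is the unique hyperelliptic map of $C_{\overline\F_2}$. After a change of coordinate on the target it is defined over $\F_2$. Consequently
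\[\#C(\F_2)\leq6,\qquad\#C(\F_4)\leq10,\qquad f_1(S)\subseteq\PP^1(\F_4),\]
and $f_2=f_1^2$ at all but $b$ points of $S$.

Suppose that $\deg f_2=3$, so that $b=0$. Then $(f_1,f_2)$ is birational onto a curve of arithmetic genus $2$ in $\PP^1\times\PP^1$, and is therefore an embedding. It follows that $f_1$ is injective on $S$. This gives $n\leq5$, a contradiction.

So $\deg f_2=2$, $b\leq1$, and $f_2=m\circ f_1$ for a M\"obius transformation $m$. The equation $m(c)=c^2$ has at most three solutions. Hence three fibres of $f_1$ contain at least $n-1$ points of $S$.

The cusp $\infty$ and $n-2\nu$ points of $S$ are defined over $\F_2$. As $\#C(\F_2)\le 6$, we get $\nu\geq1$. Suppose that $n=7$ and $\nu=1$. The cusp and the five rational points of $S$ then fill the fibres over $\PP^1(\F_2)$. The other two points of $S$ lie in two different, conjugate fibres. Only two fibres contain two points of $S$, whereas three are needed.
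\end{proof}

\section{A function of degree $4$ on $X_0^*(620)$}\label{sec620}

The argument of \cite[Proposition 6.13]{Or} for $N=620$ requires $X_0^*(310)$ to have genus $2$. That curve has genus $3$ and is not hyperelliptic.

\begin{prop}\label{prop620}
The curve $X_0^*(620)$ has $\Q$-gonality $4$.
\end{prop}

\begin{proof}
Here $C=X_0^*(155)$ is the elliptic curve 155c, with the cusp as origin $O$. It has the equation $y^2+y=t^3+2t^2$ and the newform $q-q^3-2q^4-q^5+O(q^9)$. This gives
\[t=q^{-2}+q+q^2+q^3+q^4+O(q^5),\qquad y=q^{-3}+q^{-1}+1+O(q).\]
Let $t_i,y_i$ be the pullbacks by $\pi_i$. The function $y_1+y_2-t_1t_2$ on $X$ is $w$-invariant, is regular away from the cusps $\infty$ and $w\infty$, and has expansion $O(q)$. It is therefore zero.

The equation $y_1+y_2=t_1t_2$ defines a curve $T\subset C\times C$ of bidegree $(3,3)$. Since $t_1$ and $t_2$ have different pole orders at $\infty$, the map $\pi_2$ is not $\pi_1$ followed by an automorphism of $C$. As $\deg\pi_i=3$ is prime, $(\pi_1,\pi_2)\colon X\to T$ is birational.

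Let $P=(0,0)$, and let $Q,Q'$ be the two points with $t^2+t=1$ and $y=-t-1$. The function $h=(y+t+1)/t$ on $C$ has divisor $Q+Q'-P-O$. The curve $T$ is singular at
\[(O,O),\qquad(P,P),\qquad(Q,Q'),\qquad(Q',Q).\]
Indeed, both cusps map to the first point. At the other three, one checks from $dy/dt=(3t^2+4t)/(2y+1)$ that $y_1+y_2=t_1t_2$, $dy_1/dt_1=t_2$ and $dy_2/dt_2=t_1$.

If $(A,B)$ is a singular point of $T$, then the divisors $\pi_1^*A$ and $\pi_2^*B$ have a common part of degree at least $2$. So the functions $h\circ\pi_1$ and $h\circ\pi_2$, of degree $6$, share at least four zeros and four poles. Their ratio $h(\tau)/h(2\tau)=q+\cdots$ is non-constant, is defined over $\Q$, and has degree at most $12-8=4$. By \cite{Ha,HS} no smaller degree is possible.
\end{proof}

\section{Morphisms to elliptic curves}\label{elliptic}

In this section $N=4M$ with $M$ odd, and all morphisms are defined over $\Q$. We use two known results.

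\begin{thm}[{\cite[Theorems 1.2 and 1.3, Section 5]{KV}}]\label{KV}
Let $X/\Q$ be a curve of genus $g\geq7$ with a rational point and with infinitely many points of degree at most $4$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $X$ has a morphism of degree at most $4$ to $\PP^1$ or to an elliptic curve of positive rank.
\item $g=7$ and $X$ is a Debarre--Fahlaoui curve. In this case $X$ has a morphism of degree $5$ to an elliptic curve of positive rank.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{BG1,BG2}]\label{BG}
Let $4\nmid L$, and let $X_0^*(L)$ have genus at least $2$. It is bielliptic exactly for the odd levels
\[121,129,153,171,183,189,207,215,225,245,249,275,303,315,455,495,\]
the even levels $106,122,158,166,198,390$ of genus $2$, and the even levels
\begin{equation}\label{even}
178,234,242,246,258,290,294,306,318,342,370,430,510,558.
\end{equation}
\end{thm}

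For the squarefree levels in \eqref{even}, a bielliptic quotient has rank $1$ \cite{BG1}. For $L=234,306,342,558$, the quotient by the involution $V_3$ of \cite{Ha} is an elliptic curve of rank $1$, of conductor $234,153,342,558$, respectively. For $L=242,294$, the bielliptic quotients have conductors $11$ and $14$, and rank $0$. By \cite{Ha}, no $X_0^*(2M)$ of genus at least $3$ is hyperelliptic.

A curve of genus at least $2$ has infinitely many quadratic points exactly when it is a double cover of $\PP^1$ or of an elliptic curve of positive rank \cite{HSi,KV}. Hence:
\begin{equation}\label{quadratic}
\parbox{13cm}{$Y$ has infinitely many points of degree at most $2$ if and only if $g(Y)\leq2$, or $2M$ is in \eqref{even} and $2M\neq242,294$.}
\end{equation}

Let $\phi\colon X\to E$ be a non-constant morphism to an elliptic curve. The conductor of $E$ divides $2M$. Suppose for now that it is odd, and put $a=a_2(E)$. Let $\Lambda$ be the lattice of morphisms $C\to E$ modulo translations. Extend the degree to a quadratic form on $\Lambda\otimes\Q$. By the theory of oldforms,
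\[\phi=\alpha\pi_1+\beta\pi_2\quad\text{with }\alpha,\beta\in\Lambda\otimes\Q.\]
We compute its degree with the pairing of \cite{DO}. Since $\pi_{i*}\pi_i^*=3$ and $\pi_{1*}\pi_2^*=T_2$,
\begin{equation}\label{degree}
\deg\phi=\frac{3+a}2\deg(\alpha+\beta)+\frac{3-a}2\deg(\alpha-\beta).
\end{equation}

To control denominators, let $\Gamma^*$ be the Fuchsian group of $C$. It surjects onto $H_1(C,\Z)$, so $\alpha$ induces a homomorphism
\[\chi_\alpha\colon\Gamma^*\to H_1(E,\Q/\Z)=E(\C)_{\rm tors}.\]
It kills the elliptic elements, and it is zero exactly when $\alpha\in\Lambda$.

\begin{lem}\label{ihara}
The homomorphisms $\chi_\alpha$ and $\chi_\beta$ factor through $B(M)$ and are equal. They kill $w_Q$ whenever $-Q$ is a square modulo $M/Q$. In particular, $\alpha\pm\beta\in\Lambda$.
\end{lem}

\begin{proof}
Let $\delta=\operatorname{diag}(2,1)$. Since $\phi$ is a morphism,
\begin{equation}\label{relation}
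\chi_\alpha(\gamma)+\chi_\beta(\delta\gamma\delta^{-1})=0
\end{equation}
for every $\gamma$ in the Fuchsian group of $X$. By Ihara's lemma \cite[Theorem 4.3]{Ri}, both coordinates of a point in the kernel of $J_0(M)^2\to J_0(2M)$ lie in the kernel of $J_0(M)\to J_1(M)$. So $\chi_\alpha$ and $\chi_\beta$ vanish on $\Gamma_1(M)$. On $\Gamma_0(M)$ they depend only on the class $u\in(\Z/M\Z)^\times/\pm1$ of the lower right entry.

Choose an odd prime $\ell\equiv\pm u\pmod M$ with $\left(\frac{-M}{\ell}\right)=1$. If $M\equiv1\pmod4$, this is arranged by prescribing $\ell$ modulo $4$. If $M\equiv3\pmod4$, it is arranged by the choice of sign. There is then a matrix
\[\gamma=\begin{pmatrix}c&b\\Mb&\ell\end{pmatrix}\in\Gamma_0(M).\]
Both $w_M$ and $w_M\gamma$ have trace zero and so are elliptic. Hence $\chi_\alpha(\gamma)=\chi_\beta(\gamma)=0$, and both homomorphisms factor through $B(M)$.

This group has exponent $2$, so \eqref{relation} gives $\chi_\alpha=\chi_\beta$ and $\chi_{\alpha\pm\beta}=0$. Finally, if $-Q$ is a square modulo $M/Q$, then $w_Q$ has a representative of trace zero.
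\end{proof}

\begin{prop}\label{maps}
Suppose that $X$ has a morphism $\phi$ of degree at most $4$ to an elliptic curve $E$ of positive rank. Then $C(\Q)$ is infinite, or $Y$ has infinitely many points of degree at most $2$.
\end{prop}

\begin{proof}
Assume that neither holds. We begin with two observations.

First, $\phi w-\phi$ is not constant. Otherwise it would be zero, because $w$ has a fixed point, and $\phi$ would descend to a map $Y\to E$ of degree at most $2$.

Second, if $\phi w+\phi$ is a constant $R$, then $\phi$ descends to a map of the same degree from $Y$ to $E/(P\mapsto R-P)\cong\PP^1$. In that case
\begin{equation}\label{small}
\gon_\Q X_0^*(2M)\leq4.
\end{equation}
Such levels are known from Theorem \ref{thm1}, whose proof does not use this section, and from \cite{Ha,HS}. All of them satisfy $2M\leq990$.

\emph{Case 1: $E$ has even conductor.} The pullback of an invariant differential is a combination of forms $f_E(d\tau)$ with $d$ odd. It is therefore an eigenform of $w$, with the same sign $\epsilon_2$ as the newform $f_E$. By the two observations, $\epsilon_2=-1$ and \eqref{small} holds.

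If $E$ has rank at least $2$, then its conductor is $446$, $718$ or $794$ by \cite{Cr}, and this conductor equals $2M$. None of these levels satisfies \eqref{small}.

If $E$ has rank $1$, then the product of its Atkin--Lehner signs is $+1$. So $\epsilon_\ell=-1$ for some odd prime $\ell$ dividing the conductor. The pulled back differential is invariant under $B(M)$, so $f_E$ cannot be new at $\ell$ in level $2M$. Thus $\ell^2\mid M$, and the conductor divides $2M/\ell$. For the levels satisfying \eqref{small}, the number $2M/\ell$ is at most $90$ or is one of
\[102,\ 114,\ 138,\ 186,\ 210,\ 330.\]
The isogeny classes of positive rank that have such a conductor and are multiplicative at $2$ are 58a, 82a, 102a, 138a, 210d and 330e. All have $\epsilon_2=+1$, a contradiction.

\emph{Case 2: $E$ has odd conductor.} Then $\Lambda\neq0$. As $C(\Q)$ is finite, $g(C)\geq2$, so non-zero elements of $\Lambda$ have degree at least $2$. If $\alpha+\beta$ and $\alpha-\beta$ were both non-zero, Lemma \ref{ihara} and \eqref{degree} would give $\deg\phi\geq6$. The first observation excludes $\alpha=\beta$. Hence $\beta=-\alpha$, condition \eqref{small} holds, and
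\begin{equation}\label{anti}
2(3-a)\deg\alpha=\deg\phi\leq4.
\end{equation}

Let $H\subseteq E[2]$ be the image of $\chi_\alpha$. It is the smallest subgroup for which $\alpha$ followed by $E\to E/H$ is a morphism. So it is Galois stable, and that morphism has degree $\#H\cdot\deg\alpha$.

We claim that $\#H\leq2$. This is clear if $\omega(M)\leq2$, since $\chi_\alpha(w_M)=0$. The other values of $M$ with $g(C)\geq2$ that satisfy \eqref{small} have $\omega(M)=3$. They are listed below, each with a second involution $w_Q$ that is killed by Lemma \ref{ihara}.
\[
\begin{array}{|c|cccccccccc|}\hline
M&165&255&273&285&315&357&385&399&455&495\\ \hline
Q&11&51&3&15&5&17&35&3&35&11\\ \hline
\end{array}
\]

If $H=0$, then \eqref{anti} gives $\deg\alpha=2$. If $\#H=2$, then $E$ has a rational point of order $2$, so its good reduction at $2$ is ordinary and $a=\pm1$. Then $\deg\alpha\leq1$, and $C\to E/H$ has degree $2$. In both cases $C$ is bielliptic, so $M$ is in the odd list of Theorem \ref{BG}.

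The values $129,153,171,215$ are excluded by our assumption and \eqref{quadratic}. The values $189,225,245,249,275,303$ are excluded by \eqref{small}. Six values remain.
\[
\begin{array}{|c|cccccc|}\hline
M&121&183&207&315&455&495\\ \hline
Q&-&3&23&5,\,35&35,\,91&11,\,99\\ \hline
g(X)&10&11&11&13&13&19\\ \hline
g(Y)&4&4&5&5&5&8\\ \hline
\end{array}
\]
In each column, $w_M$ and the listed $w_Q$ generate $B(M)$ and are killed by $\chi_\alpha$. So $\alpha\in\Lambda$, and after a translation $\phi=\alpha\pi_1-\alpha\pi_2$ as morphisms.

Thus $\phi$ vanishes wherever $\pi_1=\pi_2$. This happens at the two cusps $\infty$ and $w\infty$. It also happens at the fixed points of $w$, of which there are $2g(X)-4g(Y)+2\geq4$. So $\deg\phi\geq6$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{prop344} treats $N=344$, Proposition \ref{prop620} treats $N=620$, and Proposition \ref{three} treats $N=852,1032,1848$. The other levels are settled in \cite{Or}, by arguments that do not depend on these five.
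\end{proof}

We also need the following facts, which are read off from the lists of levels by genus in \cite[Theorem 1.2 and Proposition 5.7]{Or}. Let $N\equiv4\pmod8$. If $g(X)\leq6$, then $\gon_\Q X\leq4$. If $g(X)$ is $7$ or $8$, then $\gon_\Q X\leq4$ except for
\begin{equation}\label{lowgenus}
N=324,492,636,924\quad(g=7),\qquad N=356,468,540,580,1020\quad(g=8).
\end{equation}
These nine curves have $\C$-gonality at least $5$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Pulling back points along $X\to C$ and $X\to Y$ shows that (ii) implies (i).

Assume (i). We first show that (ii) holds or $\gon_\Q X\leq4$. Suppose that $\gon_\Q X\geq5$, so that $g(X)\geq7$. In case (i) of Theorem \ref{KV}, Proposition \ref{maps} gives (ii). In case (ii) of that theorem, $N$ is $324$, $492$, $636$ or $924$.

For the last three levels, $C$ is an elliptic curve of rank $1$, so (ii) holds. For $N=324$, the only class of positive rank with conductor dividing $162$ is 162a, and it has $\epsilon_2=+1$. As in the proof of Proposition \ref{maps}, every morphism from $X$ to a curve in this class factors through $Y$. Its degree is even, so it cannot be $5$.

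Next, inspect the levels $N\equiv4\pmod8$ with $\gon_\Q X\leq4$ in Theorem \ref{thm1} and \cite{Ha,HS}. All have $g(Y)\leq2$, except $564$ and $620$. For these two, $C$ is an elliptic curve of rank $1$. So $\gon_\Q X\leq4$ also implies (ii), and (i) is equivalent to (ii).

It remains to list the levels that satisfy (ii) and have $\gon_\Q X\geq5$. By the lists of curves of genus at most $1$ in \cite{Ha}, $C(\Q)$ is infinite exactly for
\[N=356,404,492,524,580,636,924.\]
(The only other such level with $g(C)\le 1$ is $324$, where $C$ has rank $0$.) By \eqref{quadratic}, $Y$ has infinitely many points of degree at most $2$ exactly for
\[N=356,468,492,516,580,612,636,684,740,860,1020,1116.\]
The union of these two lists is the set in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
A curve of genus at most $8$ has $\C$-gonality at most $5$. So for $g(X)\leq8$, the $\C$-gonality is $5$ exactly at the levels \eqref{lowgenus}.

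Suppose that $g(X)\geq9$ and $\gon_\C X=5$. Proposition \ref{penta} gives $n\leq7$, so $\psi(M)\leq84\cdot2^{\omega(M)}$ by \eqref{mass}. This forces $M\leq455$. Evaluating \eqref{genus} and \eqref{nformula}, the odd $M$ with $g(X)\geq9$ and $n\leq7$ are the following.
\[
\begin{array}{|c|c|l|}\hline
n&\nu&M\\ \hline
5&1&175\\ \hline
6&0&97,273\\ \hline
6&\geq1&107,127,129,147,161,171,183,187,203,207,215,285\\ \hline
7&1&185,217,235,247,253,385\\ \hline
7&2&109,113,121,151,153,167,177,213\\ \hline
\end{array}
\]
Proposition \ref{penta} removes the second and fourth rows.

The primes $M=109,113,151$ split in $\Q(\sqrt{-7})$ and in $\Q(\sqrt{-15})$. So $X_0(M)$ has $2+4$ Heegner points of discriminants $-7$ and $-15$. In both fields, $2$ splits into ideals whose squares are principal. These points therefore reduce to six distinct ordinary points over $\F_4$. Counting also $S$ and the cusp gives $\#C(\F_4)\geq3+7+1=11$, so Proposition \ref{penta} removes these three values. The remaining $18$ values of $M$ give the levels excluded in the statement.

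Finally, the curve $C$ is hyperelliptic or elliptic for
\[M=101,125,131,191,205,209,221,279,287,299,315,357\]
by \cite{Ha}. The curve $Y$ has a function of degree $3$ over $\Q$ for $M=97,151,217$, by \cite{HS} and \cite[Theorem 1.1]{Or}. In all these cases $\gon_\Q X\leq6$. None of these curves has $\C$-gonality at most $4$ by \cite{Ha,HS,Or}, and none has $\C$-gonality $5$ by the above. Both gonalities are therefore $6$.
\end{proof}

\end{document}
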